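\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\ZZ{\mathbb{Z}}
\newcommand{\tri}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Ordinary hyperspheres and pencils of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ points in $\RR^d$ with no $d+1$ on a $(d-2)$-sphere or a $(d-2)$-flat, a hypersphere or hyperplane is \emph{ordinary} if it passes through precisely $d+1$ of them.
For $d\ge3$ and large $n$, Lin and Swanepoel determined how few ordinary hyperspheres there can be, and bounded the number of hyperspheres through $d+2$ points.
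We give a short direct proof of both results that needs no earlier structure theorem and no induction on the dimension.
It also lowers the threshold for $n$ from exponential to polynomial in $d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A line is \emph{ordinary} for a finite planar set if it meets the set in two points.
Green and Tao~\cite{GT13} showed that a large set with few ordinary lines lies mostly on a cubic curve, and deduced the Dirac--Motzkin conjecture and the solution of the orchard problem for large sets.
The corresponding questions have since been studied for circles~\cite{LMMSSZ18}, for planes and spheres in $3$-space~\cite{PS10,B18,LS19}, and for hyperplanes~\cite{BM17,BJ18,LS20}.

Lin and Swanepoel~\cite{LS21} settled the case of hyperspheres by reducing it to their theorems on hyperplanes~\cite{LS20}.
Those are proved by induction on the dimension, starting from a structure theorem in $3$-space~\cite{LS19}, which in turn rests on the intermediate structure theorem of~\cite{GT13}.
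In this note we replace the whole chain by a direct argument.
We assume only Melchior's form of Euler's formula, the eight associated points theorem, and standard facts about algebraic curves.

\begin{definition}
A finite set in $\RR^d$ is \emph{admissible} if every $(d-2)$-sphere and every $(d-2)$-flat contains at most $d$ of its points.
Hyperplanes are counted as hyperspheres.
A hypersphere is \emph{ordinary} if it meets the set in $d+1$ points, and is a \emph{$(d+2)$-point hypersphere} if it meets the set in $d+2$ points.
\end{definition}

The next two theorems contain the main results of~\cite{LS21}.
There the hypothesis is $n\ge Cd^32^d$, which implies ours after a change of constant, and the error terms are larger by a factor of $d$.
Throughout, $C$ is a sufficiently large absolute constant, and the constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:extremal}
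Let $d\ge3$ and $n\ge Cd^{12}$.
Among admissible sets of $n$ points in $\RR^d$ that do not lie on one hypersphere, the least number of ordinary hyperspheres is $\binom{n-1}{d}$ for odd $d$, and
\[ \binom{n-1}{d}-O\left(2^{-d/2}\binom{n}{d/2}\right) \]
for even $d$.
\end{theorem}

For odd $d$, the extremal sets are those with $n-1$ points on a hypersphere.
For even $d$, the minimum is attained by a coset as in Theorem~\ref{thm:structure} below.

\begin{theorem}\label{thm:extremal2}
Let $d\ge3$ and $n\ge Cd^{12}$.
Among admissible sets of $n$ points in $\RR^d$, the greatest number of $(d+2)$-point hyperspheres is at most $\frac1{d+2}\binom{n-1}{d+1}$ for odd $d$, and equals
\[ \frac1{d+2}\binom{n-1}{d+1}+O\left(d^{-1}2^{-d/2}\binom{n}{d/2}\right) \]
for even $d$.
\end{theorem}

As in~\cite{LS21}, both come from a description of the sets with few ordinary hyperspheres.
To state it, we identify $\RR^d$ with a subset of the unit sphere $\SS^d\subset\RR^{d+1}\subset\RR\PP^{d+1}$ by stereographic projection, so that hyperspheres become hyperplane sections.

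\begin{theorem}\label{thm:structure}
Let $d\ge3$, $K\ge1$ and $n\ge Cd^{12}K^2$.
If an admissible set $P$ of $n$ points has at most $K\binom nd$ ordinary hyperspheres, then one of the following holds.
\begin{enumerate}
\item[(i)] Some hypersphere contains all but at most $10K$ points of $P$.
\item[(ii)] The dimension $d$ is even, and $|P\tri X|\le3dK$, where $X$ is a coset of a finite subgroup of an elliptic normal curve or a rational acnodal curve of degree $d+2$ on $\SS^d$, and some hyperplane contains $d+2$ points of $X$.
\end{enumerate}
\end{theorem}

Several of our ingredients are known.
Combining Melchior's identity with a Cayley--Bacharach theorem is the method of Green and Tao.
Ball~\cite{B18} carried it over to $3$-space, where it produces pencils of quadrics.
Lemmas~\ref{lem:irregular} and~\ref{lem:pencil} are essentially his, although we shorten the proof by classifying the cells of the dual arrangement, and he also eliminates a variable from a pencil to get a cubic.
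Averaging over projections is used in~\cite{B18,BM17}.
The passage to $\SS^d$, the parity obstruction, the count near a hyperplane, and the plan of comparing $P$ with a coset are taken from~\cite{LS19,LS20,LS21}.

The savings come from three places.
First, we project once from $d-1$ well-chosen points, and count pairs of points in the connected regions where the dual arrangement is regular.
This isolates a single irreducible curve, which was previously the task of the intermediate structure theorem.
Second, each of the $d-1$ coordinates lost in the projection is recovered from a pencil of quadrics as a rational function with one pole.
This gives the curve in $\RR\PP^{d+1}$ together with its group law, and replaces the induction and the classification of curves in~\cite{LS19,LS20}.
Third, points off the curve are handled by one more use of Melchior's identity.

Section~\ref{sec:tools} collects the tools, and the theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:proof2}.

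\section{Cubic curves and dual arrangements}\label{sec:tools}

A set in $\RR\PP^{d+1}$ is in \emph{general position} if any $d+1$ of its points span a hyperplane.
For subsets of $\RR^d\subset\SS^d$ this is the same as being admissible.
For a finite set $P$ in general position, let $t(P)$ be the number of \emph{ordinary hyperplanes}, those containing exactly $d+1$ points of $P$.

Curves are taken in complex projective space.
We use B\'ezout's theorem for a curve and a hypersurface, and its consequence that distinct irreducible curves of degrees $e$ and $e'$ have at most $ee'$ common points.
We also need the following standard facts about curves of arithmetic genus one.
See \cite[Sections II.6 and IV.1]{H77} for Riemann--Roch and the group law, \cite[Theorem~1.1]{CFHR99} for the embedding when $\gamma$ is singular, and \cite[Section~2]{GT13} for the real groups.

\begin{prop}\label{prop:group}
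Let $\gamma$ be an irreducible real plane cubic, and let $o_1,\dots,o_{d-1}$ be smooth real points of $\gamma$.
The space of sections of $\mathcal O_\gamma(1)(o_1+\dots+o_{d-1})$ has dimension $d+2$, and a real basis embeds $\gamma$ as a curve $\delta\subset\CC\PP^{d+1}$ of degree $d+2$.
The smooth real points of $\delta$ form an abelian group $G$, with an element $\sigma$ such that any $x_1,\dots,x_{d+1}\in G$, counted with multiplicity, lie on a unique hyperplane, whose remaining intersection with $\delta$ is $\sigma-x_1-\dots-x_{d+1}$.
This group is $\RR/\ZZ$ or $\RR/\ZZ\times\ZZ_2$ if $\gamma$ is smooth or acnodal, and is $\RR$ or $\RR\times\ZZ_2$ otherwise.
\end{prop}

We call $\delta$ an \emph{elliptic normal curve} if $\gamma$ is smooth, and a \emph{rational acnodal curve} if $\gamma$ is acnodal.
Cosets on $\delta$ are cosets in $G$.

The next two results are also classical.
The first is a rearrangement of Euler's formula, and a proof of the second is given in the appendix of~\cite{B18}.

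\begin{theorem}[Melchior~\cite{M40}]\label{thm:melchior}
Suppose that a finite non-collinear set in $\RR\PP^2$ has $t_j$ lines through exactly $j$ points, and that its dual line arrangement has $f_j$ faces with $j$ sides.
Then $t_2=3+\sum_{j\ge4}(j-3)(t_j+f_j)$.
\end{theorem}

\begin{theorem}[Eight associated points]\label{thm:eight}
If three pairs of planes in $\RR\PP^3$ intersect in exactly eight points, then every quadric containing seven of these points contains all eight.
\end{theorem}

Let $Y\subset\RR\PP^3$ be a finite non-coplanar set with no three points collinear, and let $\tau$ be the number of planes containing exactly three points of $Y$.
The dual planes $p^*$, $p\in Y$, divide the dual space into convex polytopes, which we call \emph{cells}.
A $j$-fold vertex of this arrangement is dual to a plane through exactly $j$ points of $Y$, and has degree $j(j-1)$ in the graph of vertices and edges.

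\begin{definition}
A vertex is \emph{good} if it is fourfold and all two-dimensional faces containing it are triangles.
It is \emph{regular} if it and all its neighbours are good.
\end{definition}

\begin{lemma}\label{lem:irregular}
The degrees of the irregular vertices have sum $O(\tau)$.
\end{lemma}

\begin{proof}
Let there be $v_j$ vertices that are $j$-fold and $f_j$ faces with $j$ sides.
Adding the identities of Theorem~\ref{thm:melchior} for the line arrangements in the planes $p^*$ gives
\[ 3\tau\ge\sum_{j\ge5}j(j-4)v_j+\sum_{j\ge4}(j-3)f_j. \]
Hence $\sum_{j\ne4}j(j-1)v_j$ and $\sum_{j\ge4}jf_j$ are $O(\tau)$, so the degrees of the vertices that are not good have sum $O(\tau)$.
Every other irregular vertex is adjacent to one of these and has degree $12$.
\end{proof}

\begin{lemma}\label{lem:pencil}
To each regular vertex $v$ one can assign a space $I_v$ of real quadratic forms, of dimension at least $2$, that vanish at the four points of $Y$ whose dual planes contain $v$, in such a way that $I_v=I_w$ for adjacent regular vertices $v$ and $w$.
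\end{lemma}

\begin{proof}
Near any fourfold vertex, the four planes $p_0^*,\dots,p_3^*$ are defined by affine functions $\xi_0,\dots,\xi_3$, which we scale to have sum zero.
The cells at the vertex correspond to the non-constant sign patterns of the $\xi_i$.
The vertex has degree $3$ in the cell if the signs split as $1+3$, and degree $4$ if they split as $2+2$.
Crossing a face changes one sign, and so exchanges these two degrees.

Now let $v$ be regular.
In a cell at $v$, the neighbours of $v$ form a cycle of length $3$ or $4$.
They have degree at most $4$ in the cell and lie only on triangles.
If one of them is adjacent to a vertex $z\ne v$ outside the cycle, then so is the next one, and the cell is a bipyramid with apexes $v$ and $z$.
If not, the cell is simplicial with at most five vertices.
So it is a tetrahedron, a triangular bipyramid or an octahedron, and the degrees of the vertices of any face are $(3,3,3)$, $(3,4,4)$ or $(4,4,4)$, respectively.
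Crossing a face at $v$ would turn $(3,4,4)$ into $(4,3,3)$, which is not in this list.
Thus the cells at $v$ are tetrahedra, for the splits $1+3$, and octahedra, for the splits $2+2$.

Define $p_i^+\in Y$ to be dual to the plane of the face opposite $v$ in the tetrahedron where only $\xi_i$ is positive.
Define $p_i^-$ likewise from the tetrahedron where only $\xi_i$ is negative.
For $\{i,j,k,l\}=\{0,1,2,3\}$, let $v_{ij}$ be the other end of the edge on which $\xi_i>0>\xi_j$ and $\xi_k=\xi_l=0$.
This edge lies in the tetrahedra defining $p_i^+$ and $p_j^-$.
We have $p_i^+\ne p_j^-$, since two cells bounded at the fourfold vertex $v_{ij}$ by the same three planes are opposite there and share no edge at it.
So the four planes through $v_{ij}$ are dual to $p_k,p_l,p_i^+,p_j^-$.

Each face of the octahedron where $\xi_i,\xi_j>0>\xi_k,\xi_l$ contains one of $v_{ik},v_{il},v_{jk},v_{jl}$.
Its eight face planes are therefore dual to
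\begin{equation}\label{eq:eight}
p_0,\ p_1,\ p_2,\ p_3,\ p_i^+,\ p_j^+,\ p_k^-,\ p_l^-.
\end{equation}
These are exactly the planes containing a vertex from each of its three pairs of opposite vertices.
By duality, Theorem~\ref{thm:eight} applies to the points~\eqref{eq:eight}.

Let $I_v$ consist of the quadratic forms vanishing at all the $p_i$ and $p_i^\pm$.
Suppose that a quadratic form vanishes at
\begin{equation}\label{eq:diamond}
p_0,\ p_1,\ p_2,\ p_3,\ p_0^+,\ p_1^-,\ p_2^+,\ p_2^-.
\end{equation}
Taking $\{i,j\}=\{0,2\},\{0,3\},\{0,1\},\{2,3\}$ in~\eqref{eq:eight}, we find in turn that it vanishes at $p_3^-$, $p_3^+$, $p_1^+$, $p_0^-$.
So $I_v$ is the space of forms vanishing at~\eqref{eq:diamond}, and $\dim I_v\ge10-8=2$.
The points~\eqref{eq:diamond} are dual to the planes through $v,v_{01},v_{02},v_{21}$, the vertices of the two triangles in $p_3^*$ that contain the edge $vv_{01}$.
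This description is symmetric in the ends of the edge, and any edge at $v$, with either plane containing it, can be labelled in this way.
Hence $I_v=I_w$ when $w$ is a regular neighbour of $v$.
\end{proof}

Our last tool is a version of an argument of Fournier~\cite{F77}; compare \cite[Proposition~A.5]{GT13}.

\begin{lemma}\label{lem:group}
Let $Q$ be a set of $m$ elements of an abelian group, let $g$ be an element of the group, and let $\beta\le1/100$.
If $g-x-y\in Q$ for all but at most $\beta m^2$ pairs $(x,y)\in Q^2$, then $|Q\tri X|\le14\beta m$ for some coset $X$ of a finite subgroup.
\end{lemma}

\begin{proof}
Let $Q'$ be the set of $x\in Q$ with $|(x+Q)\setminus(g-Q)|\le m/10$, so that $|Q\setminus Q'|\le10\beta m$.
Put $H=Q'-Q'$.
Then $|(h+Q)\setminus Q|\le m/5$ for $h\in H$.
For $h,h'\in H$, the sets $h+h'+Q$ and $Q$ thus share at least $3m/5>20\beta m$ elements, so $h+h'+Q'$ meets $Q'$.
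Hence $H$ is a subgroup, and $Q'$ lies in a coset $x_0+H$.
From $\sum_{h\in H}|(h+Q)\cap Q|\le m^2$ we get $|H|\le5m/4$.
Each element of $X=g-2x_0+H$ therefore equals $g-x-y$ for at least $2|Q'|-|H|\ge m/2$ pairs $(x,y)\in Q^2$, and so $|X\setminus Q|\le2\beta m$.
Since $|X|\ge|Q'|$, also $|Q\setminus X|\le12\beta m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

Let $P\subset\SS^d$ be as in the theorem.
If $P$ lies in a hyperplane, then (i) holds, so assume that it does not.
Put
\[ B=\binom nd,\qquad \eps=\frac{c}{d^2},\qquad M=\frac{\eps n}{d^2K}, \]
where $c>0$ is a small absolute constant and $C$ is large in terms of $c$.
Implied constants do not depend on $c$ or $C$.
We often use that $\binom n{d-1}=O(dB/n)$, and that $\binom mj=(1\pm O(d\eps))\binom nj$ whenever $|m-n|=O(\eps n)$ and $j\le d+1$.

\begin{lemma}\label{lem:hyperplane}
Suppose that a hyperplane $\Pi$ misses exactly $s$ points of $P$, where $1\le s\le n/d$.
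Then $t(P)\ge sB/10$.
Moreover $t(P)\ge\binom{n-1}d$, with equality if and only if $s=1$.
\end{lemma}

\begin{proof}
Let $m=n-s$ and $p\in P\setminus\Pi$.
There are $\binom md$ hyperplanes spanned by $p$ and $d$ points of $P\cap\Pi$, and by general position none contains a further point of $P\cap\Pi$.
If such a hyperplane contains another point $p'\in P\setminus\Pi$, then it is spanned by $p$, $p'$ and any $d-1$ of those $d$ points.
So each $p'$ lies on at most $\frac1d\binom m{d-1}$ of them, and
\[ t(P)\ge s\binom md\left(1-\frac{s-1}{m-d+1}\right), \]
with equality when $s=1$.
As $(1-1/d)^d\ge8/27$, we have $\binom md\ge B/4$, and the last factor is at least $2/5$.
Thus $t(P)\ge sB/10$, which exceeds $\binom{n-1}d$ if $s\ge10$.
If $2\le s<10$, the displayed bound is $(1-O(d/n))sB>B$.
\end{proof}

Lemma~\ref{lem:hyperplane} leads to case (i).
For the rest of this section we assume that \emph{every hyperplane contains fewer than $(1-1/d)n$ points of $P$}.

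We record two simple estimates.
First, if subsets of $P$ of sizes $n_1,n_2,\ldots\ge M$ pairwise share at most $(d+2)^2$ points, then
\begin{equation}\label{eq:disjoint}
\sum_j n_j\le(1+\eps)n.
\end{equation}
Indeed, any $k\le\lceil2n/M\rceil$ of them have total size at most $n+k^2(d+2)^2\le(1+\eps)n$, because $n\ge Cd^{12}K^2$.
In particular, there cannot be $\lceil2n/M\rceil$ of them.

Second, let $Q\subseteq P$ have size $m=n-O(\eps n)$.
An ordinary hyperplane of $Q$ that contains a point $p\in P\setminus Q$ is spanned by $p$ and any $d$ of its $d+1$ points in $Q$.
Hence
\begin{equation}\label{eq:subset}
t(Q)\le t(P)+\frac{n-m}{d+1}\binom md=O(\eps)\binom m{d+1}.
\end{equation}
In other words, all but an $O(\eps)$ proportion of the $(d+1)$-subsets of $Q$ span a hyperplane containing a further point of $Q$.

We now choose a centre of projection.
For a $(d-2)$-subset $A'$ of $P$, projection from $A'$ maps $P\setminus A'$ injectively to a non-coplanar set in $\RR\PP^3$ with no three points collinear.
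The vertices of its dual arrangement are the hyperplanes spanned by $P$ that contain $A'$.
Given a $(d-1)$-subset $A$ of $P$, call a spanned hyperplane $\Pi\supset A$ \emph{$A$-regular} if it is a regular vertex for $A'=A\setminus\{a\}$ for every $a\in A$.
Let $W(A)$ be the sum of $|\Pi\cap(P\setminus A)|$ over all the other spanned hyperplanes $\Pi\supset A$.

\begin{lemma}\label{lem:centre}
There is a $(d-1)$-subset $A$ of $P$ such that $W(A)=O(d^2Kn)$ and every hyperplane through $A$ contains fewer than $M$ points of $P$.
\end{lemma}

\begin{proof}
An irregular $j$-fold vertex for $A'$ accounts for $j-1$ in $W(A)$ for each of $j$ sets $A\supset A'$.
Each ordinary hyperplane of $P$ contains $\binom{d+1}3$ sets $A'$.
By Lemma~\ref{lem:irregular}, $\sum_AW(A)=O(d^3KB)$, so a uniformly random $A$ has expected weight $W(A)=O(d^2Kn)$.

Let $n_1,n_2,\dots$ be the numbers of points of $P$ on the hyperplanes that contain at least $M$ points.
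Two hyperplanes share at most $d$ points of $P$, so~\eqref{eq:disjoint} applies.
The probability that $A$ lies in one of these hyperplanes is at most
\[ \sum_j\left(\frac{n_j}n\right)^{d-1}\le\left(1-\frac1d\right)^{d-2}(1+\eps)\le e^{-1/3}(1+\eps)<\frac45. \]
Markov's inequality finishes the proof.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:curve}
All but $O(\eps n)$ points of $P$ lie on a curve $\delta$ as in Proposition~\ref{prop:group}.
\end{lemma}

\begin{proof}
Take $A=\{a_1,\dots,a_{d-1}\}$ from Lemma~\ref{lem:centre}.
Choose coordinates $[x,y_1,\dots,y_{d-1}]$, where $x=(x_0,x_1,x_2)$, so that $a_i$ is the point whose only non-zero coordinate is $y_i$.
The projections from $A$ and from $A\setminus\{a_i\}$ are then given by $[x]$ and $[x,y_i]$.
The first is injective on $P\setminus A$, and its image has fewer than $M$ points on each line.
The line arrangement dual to this image is the one induced on the plane $a_i^*$ in each of the $d-1$ spatial arrangements.

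\smallskip
\emph{Step 1: dense components.}
Delete from the graph of this line arrangement all vertices that are not $A$-regular.
Each remaining vertex is a triple of points of $P\setminus A$ with collinear images.
For a connected component $Z$ of the remaining graph, let $R_Z$ be the union of its triples.
A line of the arrangement with $j$ deleted vertices meets at most $j+1$ components, so
\begin{equation}\label{eq:components}
\sum_Z|R_Z|\le W(A)+n=O(d^2Kn).
\end{equation}
Call $Z$ \emph{dense} if it has more than $3M|R_Z|$ vertices.
The deleted vertices account for at most $MW(A)=O(\eps n^2)$ ordered pairs of points.
By~\eqref{eq:components}, the components that are not dense account for $O(\eps n^2)$ more.
So all but $O(\eps n^2)$ pairs in $P^2$ lie in $R_Z^2$ for some dense $Z$.

Let $Z$ be dense.
Each point is in fewer than $|R_Z|$ triples of $Z$, so any set of at most $3M$ points is disjoint from some triple of $Z$.
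In particular $|R_Z|>3M$.
Also, the image of $R_Z$ in the plane lies on no reducible cubic, and hence on no conic.
Otherwise some triple would avoid the linear components of the cubic, and its three collinear images would lie on an irreducible conic.

\smallskip
\emph{Step 2: a curve through each dense component.}
By Lemma~\ref{lem:pencil}, for each $i$ there are two independent quadratic forms in $(x,y_i)$ that vanish on $R_Z$ and at $a_i$.
They have no term in $y_i^2$, so they can be written as
\[ \ell_i(x)y_i-q_i(x)\qquad\text{and}\qquad\ell_i'(x)y_i-q_i'(x). \]
The linear forms $\ell_i,\ell_i'$ are independent, as otherwise the image of $R_Z$ would lie on a conic.
Let $o_i\in\RR\PP^2$ be their common zero.
The cubic form $F_i=\ell_iq_i'-\ell_i'q_i$ vanishes at $o_i$ and on $R_Z$.

Suppose that $F_i$ is identically zero.
Then $q_i=\lambda\ell_i$ and $q_i'=\lambda\ell_i'$ for a linear form $\lambda$, so $y_i=\lambda(x)$ at every point of $R_Z$ except possibly one over $o_i$.
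A triple of $Z$ avoiding that point would be collinear in the projection $[x,y_i]$, contrary to general position.
Thus $F_i$ defines a cubic, which is irreducible by Step~1.
Since $|R_Z|>9$, this cubic $\gamma$ is the same for all $i$.

On $\gamma$, set $y_i=q_i/\ell_i=q_i'/\ell_i'$, which is regular away from $o_i$.
Let $\delta_Z$ be the closure of the image of $\gamma$ under the rational map $[x,y_1,\dots,y_{d-1}]$.
This irreducible curve contains $R_Z$, apart from at most $d-1$ points over the $o_i$.
In an affine chart at $o_i$, the forms $\ell_i,\ell_i'$ are local coordinates, and on $\gamma$ we have
\[ |y_i|=\frac{|q_i|+|q_i'|}{|\ell_i|+|\ell_i'|}. \]
If $o_i$ is a smooth point of $\gamma$, then $y_i$ has at most a simple pole there.
If $o_i$ is singular, then the linear part $q_i'(o_i)\ell_i-q_i(o_i)\ell_i'$ of $F_i$ vanishes, so $q_i(o_i)=q_i'(o_i)=0$ and $y_i$ is bounded near $o_i$.
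Let $e$ be the number of distinct smooth points among the $o_i$.
On the normalisation of $\gamma$, all our coordinates are then sections of one line bundle of degree $3+e$, whence
\begin{equation}\label{eq:degree}
\deg\delta_Z\le3+e\le d+2.
\end{equation}

\smallskip
\emph{Step 3: one curve contains almost everything.}
Let the distinct curves among the $\delta_Z$ contain $n_1,n_2,\dots$ points of $P$.
Each $n_j$ is at least $3M-d\ge M$, so~\eqref{eq:disjoint} applies by~\eqref{eq:degree} and B\'ezout's theorem.
The points over the $o_i$ affect at most $2d\sum_Z|R_Z|=O(\eps n^2)$ pairs, so Step~1 gives $\sum_jn_j^2\ge(1-O(\eps))n^2$.
Therefore one of the curves, say $\delta$, contains $(1-O(\eps))n$ points of $P$.

No hyperplane contains that many points, so $\delta$ is not in a hyperplane.
By~\eqref{eq:subset}, some hyperplane contains $d+2$ points of $\delta$.
Hence equality holds throughout~\eqref{eq:degree}, and the $o_i$ are smooth and distinct.
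The $d+2$ coordinates are now linearly independent real sections of $\mathcal O_\gamma(1)(o_1+\dots+o_{d-1})$, and so form a basis.
\end{proof}

Let $G$ and $\sigma$ be as in Proposition~\ref{prop:group}.

\begin{lemma}\label{lem:coset}
The dimension $d$ is even, and $\delta$ is an elliptic normal curve or a rational acnodal curve on $\SS^d$.
There is a coset $X$ of a finite subgroup of $G$ such that $|P\tri X|=O(\eps n)$ and $\sigma$ is a sum of $d+2$ distinct elements of $X$.
\end{lemma}

\begin{proof}
The curve $\delta$ meets the quadric defining $\SS^d$ in more than $2(d+2)$ points, so it lies on this quadric.
It therefore has no real point at infinity.
Its $d+2$ intersections with the hyperplane at infinity, counted with multiplicity, fall into conjugate pairs, so $d$ is even.

Apply~\eqref{eq:subset} to $Q=P\cap G$.
By averaging, there are $d-1$ points of $Q$, with sum $\sigma'$ say, such that $\sigma-\sigma'-x-y\in Q$ for all but $O(\eps n^2)$ pairs $(x,y)\in Q^2$.
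Lemma~\ref{lem:group} gives $X$.
By~\eqref{eq:subset} applied to $P\cap X$, some $d+2$ points of $X$ lie on a hyperplane, and so have sum $\sigma$.
Finally, $\RR$ and $\RR\times\ZZ_2$ have no finite subgroup of order greater than $2$, so $\delta$ is elliptic or acnodal.
\end{proof}

It follows that $X$ is in general position, and that the hyperplane through any $d+1$ points of $X$ has its remaining intersection with $\delta$ in $X$.
We now show that every change to $X$ creates many ordinary hyperplanes.

\begin{lemma}\label{lem:compare}
We have $t(P)\ge t(X)+|P\tri X|\,B/(3d)$.
\end{lemma}

\begin{proof}
Let $Q=P\cap X$, $m=|Q|$ and $N=|X|$.
Suppose either that $Q\subseteq Y\subseteq X$ and $p\in Y$, or that $Y=Q$ and $p\in P\setminus X$.
In both cases $Y\cup\{p\}$ is in general position.
We claim that the number of ordinary hyperplanes of $Y$ through $p$ is at most
\begin{equation}\label{eq:through}
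(N-m+7)\binom N{d-1}=O(d\eps B).
\end{equation}
Let such a hyperplane meet $Y$ in $T$, and let $x\in X$ be its remaining intersection with $\delta$.
Either $x\in X\setminus Y$, or $x\in T$ and the hyperplane is tangent to $\delta$ at $x$.
If $x\in X\setminus Y$, then the hyperplane is spanned by $p$, $x$ and some $d-1$ points of $T$.
If $x=p$, then it is determined by $d-1$ other points of $T$.
These two cases give at most $(N-m+1)\binom N{d-1}$ hyperplanes.
If $x\in T\setminus\{p\}$, choose a $(d-1)$-subset $S$ of $T\setminus\{p,x\}$.
Projection from $S\cup\{p\}$ defines a map of degree at most $3$ from the normalisation of $\delta$ to $\CC\PP^1$.
It is ramified at $x$, because $x$ is not in the span of $S\cup\{p\}$.
As the genus is at most $1$, the Riemann--Hurwitz formula leaves at most $6$ choices of $x$ for each $S$.
Since $S$, $p$ and $x$ span the hyperplane, the claim follows.

First pass from $X$ to $Q$ by deleting points one at a time.
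Suppose that $p$ is deleted from $Y$, and that it lies on $\alpha$ ordinary and $\beta$ $(d+2)$-point hyperplanes of $Y$.
Then $\alpha+(d+1)\beta=\binom{|Y|-1}d$, and $\alpha=O(cB/d)$ by~\eqref{eq:through}.
The number of ordinary hyperplanes thus grows by $\beta-\alpha\ge B/(3d)$.
Hence $t(Q)\ge t(X)+(N-m)B/(3d)$.

Next let $p\in P\setminus X$.
Let $\alpha_p$ and $\beta_p$ count the hyperplanes through $p$ with exactly $d$ and exactly $d+1$ points of $Q$, respectively.
For a $(d-2)$-subset $S$ of $Q$, project $Q\setminus S$ from $S\cup\{p\}$ to the plane.
Since $\deg\delta=d+2$, the image has at most four points on a line.
Theorem~\ref{thm:melchior} gives $t_4\le t_2$ for this image, so
\[ \binom{m-d+2}2=t_2+3t_3+6t_4\le7t_2+3t_3. \]
Summing over $S$ and dividing by $\binom d2$ yields $\binom md\le7\alpha_p+(d+1)\beta_p$.
By~\eqref{eq:through}, $\beta_p=O(cB/d)$, so $\alpha_p\ge B/8$.
At most $(n-m)\binom m{d-1}=O(cB/d)$ of the hyperplanes counted by $\alpha_p$ contain a second point of $P\setminus X$, and the others are ordinary for $P$.
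Therefore
\[ t(P)\ge t(Q)+\sum_{p\in P\setminus X}\left(\alpha_p-\beta_p-(n-m)\binom m{d-1}\right)\ge t(Q)+(n-m)\frac B9. \]
Since $3d\ge9$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If some hyperplane misses at most $n/d$ points of $P$, then Lemma~\ref{lem:hyperplane} gives (i).
Otherwise Lemmas~\ref{lem:coset} and~\ref{lem:compare} give (ii).
\end{proof}

For comparison, \cite[Theorem~1.3]{LS21} allows any $K>0$, assumes $n>C\max\{(dK)^8,d^32^dK\}$, and has $O(d2^dK)$ exceptional points.
For $K\ge1$, this range lies within ours after a change of constant.
For $K<1$ one may use our theorem with $K=1$.
Indeed, $m$ non-collinear points span at least $3m/7$ ordinary lines~\cite{KM58}, and averaging over planar projections gives $K\ge6/(7d+7)$ unless $P$ lies on a hypersphere.
The curves listed in~\cite{LS21} are the images of $\delta$ under stereographic projection from a real point in the elliptic case, and from the acnode in the acnodal case.

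\section{Proof of Theorems~\ref{thm:extremal} and~\ref{thm:extremal2}}\label{sec:proof2}

Let $u(P)$ denote the number of $(d+2)$-point hyperplanes of a set $P$ of $n$ points in general position.
Counting $(d+1)$-subsets gives
\begin{equation}\label{eq:count}
t(P)+(d+2)u(P)\le\binom n{d+1},
\end{equation}
with equality if no hyperplane contains more than $d+2$ points of $P$.
For a coset, finding $u$ is the subset sum problem solved by Li and Wan~\cite{LW12}.
We follow the character argument of Kosters~\cite{K13}.

\begin{lemma}\label{lem:count}
Let $X$ be as in Lemma~\ref{lem:coset}, and let $N=|X|$.
Then
\[ \left|t(X)-\binom{N-1}d\right|=O\left(2^{-d/2}\binom N{d/2}\right). \]
\end{lemma}

\begin{proof}
Let $X$ be a coset of $H$.
Then $u(X)$ is the number of $(d+2)$-subsets of $H$ with a certain sum $g\in H$.
By orthogonality of the characters $\chi$ of $H$, it is the coefficient of $z^{d+2}$ in
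\[ \frac1N\sum_\chi\overline{\chi(g)}\prod_{h\in H}(1+\chi(h)z). \]
If $\chi$ has order $e$, the product equals $(1-(-z)^e)^{N/e}$.
So $\chi$ contributes to $(d+2)u(X)$ only if $e$ divides $d+2$, and its contribution then has absolute value $\binom{N/e-1}{(d+2)/e-1}$.
The trivial character contributes $\binom{N-1}{d+1}$.

The group $H$ is $\ZZ_N$ or $\ZZ_{N/2}\times\ZZ_2$.
It has at most three characters of order $2$, each contributing at most $E=2^{-d/2}\binom N{d/2}$ in absolute value.
At most $2(d+2)$ other characters contribute.
For them $(d+2)/e-1\le d/2-1$, so each gives $O(dE/N)$.
Hence $(d+2)u(X)=\binom{N-1}{d+1}\pm O(E)$, and equality in~\eqref{eq:count} proves the lemma.
\end{proof}

The following construction shows that the bounds are attained in even dimensions.

\begin{lemma}\label{lem:example}
Let $d=2k\ge4$ and $n\ge d+2$.
There is an admissible set $P$ of $n$ points in $\RR^d$, with at most $d+2$ on any hypersphere, such that $t(P)\le\binom{n-1}d$.
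\end{lemma}

\begin{proof}
For $\theta\in\RR/2\pi\ZZ$, put
\[ \psi(\theta)=(e^{i\theta}+e^{-ik\theta},e^{2i\theta},\dots,e^{ki\theta})\in\CC^k=\RR^d. \]
Then $|\psi(\theta)|^2=k+1+2\cos(k+1)\theta$.
So $1$, $|\psi|^2$ and the $d$ real coordinates of $\psi$ form a basis of the real trigonometric polynomials of degree at most $k+1$ with no term in $\sin(k+1)\theta$.
In particular, a hypersphere contains $\psi(\theta)$ for at most $d+2$ values of $\theta$.
Up to a scalar, the only trigonometric polynomial of degree at most $k+1$ with distinct zeros $\theta_1,\dots,\theta_{d+2}$ is $\prod_j\sin\frac12(\theta-\theta_j)$.
Its term of top degree is a non-zero multiple of $\cos\bigl((k+1)\theta-\frac12\sum_j\theta_j\bigr)$.
Hence $\psi(\theta_1),\dots,\psi(\theta_{d+2})$ lie on a hypersphere if and only if $\sum_j\theta_j=0$ in $\RR/2\pi\ZZ$.
It follows that any $d+1$ distinct parameters give independent points of $\SS^d$, since otherwise they would lie on a hypersphere with every further point of the curve.

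Some $g\in\ZZ_n$ is the sum of at least $\frac1n\binom n{d+2}=\frac1{d+2}\binom{n-1}{d+1}$ of the $(d+2)$-subsets of $\ZZ_n$.
Choose $\theta_0$ with $(d+2)\theta_0=-2\pi g/n$, and let $P=\{\psi(\theta_0+2\pi j/n):j\in\ZZ_n\}$.
Then $u(P)\ge\frac1{d+2}\binom{n-1}{d+1}$, and~\eqref{eq:count} gives $t(P)\le\binom{n-1}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Take $n-1$ generic points of a hypersphere and one point off it.
This set is admissible and has $\binom{n-1}d$ ordinary hyperspheres, which gives the upper bound.

Conversely, suppose that $P$ is not on a hypersphere and that $t(P)\le\binom{n-1}d$.
We apply Section~\ref{sec:proof} with $K=1$.
If a hyperplane misses at most $n/d$ points of $P$, then by Lemma~\ref{lem:hyperplane} it misses exactly one, and $t(P)=\binom{n-1}d$.
By Lemma~\ref{lem:coset}, this is the only possibility for odd $d$.

Otherwise $d$ is even and we have a coset $X$ of size $N=(1\pm O(\eps))n$.
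Note that $\binom{N-1}d\ge\binom{n-1}d-|P\tri X|\binom n{d-1}$.
Lemmas~\ref{lem:compare} and~\ref{lem:count} then give
\[ t(P)\ge\binom{n-1}d-O\left(2^{-d/2}\binom n{d/2}\right)+|P\tri X|\frac B{4d}, \]
which proves the lower bound.
The error term is $O(dB/n)$, so our assumption on $t(P)$ even forces $P=X$.
In particular, the set in Lemma~\ref{lem:example} is a coset.
The minimum for even $d$ is therefore attained by a coset, whether or not it is smaller than $\binom{n-1}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal2}]
If $P$ lies on a hypersphere, then $u(P)=0$.
Otherwise~\eqref{eq:count} gives $(d+2)u(P)\le\binom n{d+1}-t_{\min}$, where $t_{\min}$ is the minimum in Theorem~\ref{thm:extremal}.
Since $\binom n{d+1}-\binom{n-1}d=\binom{n-1}{d+1}$, the upper bounds follow.
For even $d$, a coset attaining $t_{\min}$ has at most $d+2$ points on each hypersphere, so it gives equality.
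\end{proof}

\end{document}
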